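# Exact Critical Concentration and Reentrance Threshold of Spin-S Magnetic Binary Alloys

Claude

*Autonomous unpublished manuscript*

## Abstract

The quenched alloy $A_cB_{1-c}$ of arbitrary integer and half-integer Ising spins, with exchange $J$ and crystal field $D$, is studied rigorously on the honeycomb lattice. Effective field theory predicts that at large negative $D$ order requires a fraction $0.26$ of half-integer spins. We prove that for every $D\le-2J$ the alloy orders at some temperature if and only if this fraction exceeds the site percolation threshold $p_c\approx0.697$. The value $-2J$ is sharp. For $-2J<D<-3J/2$, alloys slightly below $p_c$ are paramagnetic at low temperature, order on heating, and disorder again. For $D>-3J/2$, every concentration orders at low temperature. Both crystal field thresholds are independent of the spin values. The low-temperature displacement of the phase boundary from $p_c$ is determined up to constant factors.

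**Keywords:** binary alloy, Blume–Capel model, percolation, reentrance

## 1 Introduction

In the Blume–Capel model [1], a strong negative crystal field drives integer spins to $0$ and half-integer spins to $\pm1/2$. A random mixture of the two kinds therefore resembles a diluted magnet, but one whose vacancies can be activated by heat and by their neighbours.

The spin-$1/2$, spin-$1$ alloy has been treated by mean field theory [2], Monte Carlo simulation [3] and effective field theory (EFT) [4]. Karakoyun and Akıncı [5] extended the EFT to general spins on the honeycomb lattice. For all the mixed pairs they examined, they found one critical concentration at large negative crystal field: $0.26$ of half-integer spins, or $0.74$ of integer spins. The earlier EFT of [4], with spins $\pm1$ and $0,\pm1$, gave $0.557$. Vieira, de Carvalho and Salinas [6] related the ground state of a two-sublattice mixed-spin model with random anisotropy to percolation.

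For true vacancies, the critical concentration is rigorously known to be the percolation threshold [7,8], and the critical temperature vanishes logarithmically there [9,10]. These theorems correspond to $D=-\infty$. At finite $D$ they do not exclude order below the threshold, and we show that such order does occur.

The aim of this work is to determine exactly when percolation gives the critical concentration, for all spin values and all temperatures. We know of no earlier rigorous result of this kind at finite $D$. Several tools are borrowed:

- Reflecting a height variable about a level to obtain an embedded Ising model comes from cluster algorithms [11,12].
- Site-by-site replacement is in the spirit of Wierman's substitution method.
- Differential inequalities for site-bond percolation were developed by Chayes and Schonmann [10].
- The enhancement method is due to Aizenman and Grimmett [13]. Their general argument has a gap [14], so we prove the case we need.

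Section 2 defines the model and bounds it from both sides by independent percolation. Section 3 derives the phase diagram, and Section 4 concludes.

## 2 Model and Formulation

Each site $i$ of the honeycomb lattice independently receives the spin value $S_i=S_A$ with probability $c$, and $S_i=S_B$ otherwise. Here $S_A,S_B\in\{\frac12,1,\frac32,\dots\}$, and $S=\max(S_A,S_B)$. The Hamiltonian is that of [5]:

$$
\mathcal H=-J\sum_{\langle ij\rangle}s_is_j-D\sum_i s_i^2,\qquad s_i\in\{-S_i,-S_i+1,\dots,S_i\}.
$$

We measure energies in units of $J>0$ and write

$$
d=\frac DJ,\qquad t=\frac1\beta=\frac{k_BT}J,\qquad x=e^{-1/(2t)},\qquad y=e^{(d+3/2)/t}.
$$

Let $p$ be the probability that a site has half-integer spin, and let $\mathbb E$ be the disorder average. Let $\langle\cdot\rangle^+_\Lambda$ be the state in a finite set $\Lambda$ with $s_i=S_i$ outside. The spontaneous magnetization is $m=\mathbb E\lim_\Lambda\langle s_0\rangle_\Lambda^+$. The alloy is *ordered* if $m>0$ and *disordered* if $m=0$.

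We use three groups of standard facts.

**(F1) Correlation inequalities** [15]. With nonnegative fields, $\langle s_i\rangle\ge0$. This expectation does not decrease when a coupling, a field or $d$ is increased, or when some $S_j$ is increased by an integer. Also, $\langle s_i\rangle_\Lambda^+$ decreases as $\Lambda$ grows.

**(F2) Edwards–Sokal coupling** [16]. Add a field $h\ge0$. Given $s$, open each bond with $s_is_j>0$ with probability $1-x^{4s_is_j}$. Join each site with $s_i>0$ to a ghost vertex with probability $1-e^{-2\beta hs_i}$. Given the moduli $|s_i|$ and the bonds, the cluster of the ghost is positive, and the other clusters have independent fair signs.

**(F3) Percolation** [17,18]. The honeycomb bond threshold is $1-2\sin(\pi/18)>0.65$. The site threshold $p_c$ is at least this large, and $p_c<1$. Below $p_c$ the mean cluster size is finite. Above $p_c$ the two-point connection probability is bounded away from zero. The numerical estimate $p_c\approx0.697$ [19] is not used in any proof.

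Let $\langle\cdot\rangle_{\Lambda,h}$ denote the state with free boundary and field $h$. For every $h>0$,

$$
m\le\sup_{\Lambda,i}\mathbb E\langle s_i\rangle_{\Lambda,h}.\tag{1}
$$

Indeed, $\ln Z$ is convex in $h$, and the boundary condition changes it by at most $\beta S^2|\partial\Lambda|$, where $|\partial\Lambda|$ counts boundary bonds. Hence

$$
\sum_{i\in\Lambda}\langle s_i\rangle_\Lambda^+\le\frac1{\beta h}\ln\frac{Z^+_h}{Z^+_0}\le\sum_{i\in\Lambda}\langle s_i\rangle_{\Lambda,h}+\frac{2S^2|\partial\Lambda|}h .
$$

Averaging over the disorder in growing boxes gives (1).

### 2.1 Upper bounds

In site-bond percolation, sites and bonds are independently open with probabilities $u$ and $b$. Let $\theta(u,b)$ be the probability that the origin belongs to an infinite open cluster. The following bound contains the spin values only through a prefactor.

**Lemma 1.** *Let $d<-3/2$, $0<r\le x$ and $f=y(1+r)^2<1$. Then*

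$$
m\le3S\,\theta\big(p+(1-p)f,\;1-r\big).
$$

*Proof.* Fix $\Lambda$, a site $o\in\Lambda$ and the disorder. Take $h>0$ so small that $y_h=ye^{\beta h}$ satisfies $f_h=y_h(1+r)^2<1$.

*Step 1: reflection about $1/2$.* Write

$$
s_i=\tfrac12+\tfrac12\sigma_i(k_i-1),\qquad k_i=1+|2s_i-1|,\qquad\sigma_i=\pm1 .
$$

The integer $k_i$ is odd on half-integer sites and even on integer sites. Given all $k_i$, the signs on the sites with $k_i>1$ form a ferromagnetic Ising model. The field at $i$, including the factor $\beta$, is $-a_i$, where

$$
a_i=\tfrac12\beta(k_i-1)\big(-d-\tfrac12z_i-h\big)
$$

and $z_i\le3$ is the degree of $i$ in $\Lambda$. Thus $e^{-2a_i}\le y_h^{k_i-1}$. The cutoff $|s_i|\le S_i$ can only forbid $\sigma_i=+1$, in which case we set $a_i=\infty$.

Sample the random-cluster bonds of this Ising model, without a ghost. Given these bonds, the clusters $K$ are independently positive with probability

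$$
\frac1{1+\exp\big(2\sum_{i\in K}a_i\big)}\le\prod_{i\in K}y_h^{k_i-1}.
$$

If $k_i>1$ and $\sigma_i=-1$, then $s_i\le0$. Consequently, given $(k_i)$, the family $\max(2s_i,0)$ is stochastically dominated by *independent* levels

$$
\ell_i=\begin{cases}k_i&\text{with probability }y_h^{k_i-1},\\0&\text{otherwise.}\end{cases}
$$

Sites outside $\Lambda$ are given level $0$.

*Step 2: bonds.* Let $B_n$ be the ball of radius $n\ge2$ about $o$. Raise the levels of $o$ and of the sites at distance $n$ to $\infty$. Open each bond independently with probability $1-r^{\ell_i\ell_j}$, a bond with an endpoint of level $0$ being closed. Let $E_n$ be the event that an open path joins $o$ to distance $n$. Its probability increases with the levels. Since $r\le x$, (F2) gives

$$
\langle s_o\rangle_{\Lambda,h}\le S\big(P(E_n)+2\beta hS|B_n|\big).\tag{2}
$$

The second term bounds the probability of a ghost bond in $B_n$.

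*Step 3: replacement.* Take a site $v$ at distance between $1$ and $n-1$. Condition on all other levels and on all bonds not incident to $v$. Suppose that $E_n$ still depends on $v$. Then the neighbours of $v$ joined to $o$, and those joined to distance $n$, form disjoint nonempty sets $I$ and $O$.

Put $X=r^{\sum_I\ell_j}$ and $Y=r^{\sum_O\ell_j}$, so that $X,Y\le r$. If $v$ has level $k\ge1$, then $E_n$ occurs with probability

$$
(1-X^k)(1-Y^k)\le(1+r)^{2(k-1)}(1-X)(1-Y).
$$

Here we used $1+X+\dots+X^{k-1}\le(1+r)^{k-1}$.

So $P(E_n)$ does not decrease if $v$ is instead given level $1$ with probability $f_h^{k_v-1}$, and level $0$ otherwise. This probability is at most $1$ on half-integer sites. It is at most $f_h$ on integer sites, where $k_v\ge2$.

Make the replacement at each $v$ in turn, using these upper bounds. The result no longer depends on $(k_i)$. After the disorder average it is site-bond percolation with parameters $p+(1-p)f_h$ and $1-r$. In that model $E_n$ requires an open path from one of the three neighbours of $o$ to distance $n-1$. Insert this in (1) and (2), let $h\downarrow0$, and then let $n\to\infty$. ∎

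Next we quantify how closed bonds compensate for extra open sites.

**Lemma 2.** *If $0<u,b\le1$ and $\dfrac1{ub}+\dfrac12\ln b>\dfrac1{p_c}$, then $\theta(u,b)=0$.*

*Proof.* In a finite subgraph, let $\tau(u,b)$ be the probability that two sites $o,o'$ are connected, given that both are open.

Fix $v\ne o,o'$ and consider the configuration with $v$ deleted. Let $N_{11}$ be the probability that $o,o'$ are disconnected and each is joined to exactly one neighbour of $v$. Let $N_{12}$ be the probability that they are disconnected, with one joined to one neighbour and the other to two. Since $v$ has degree at most three, the part of $\tau$ that depends on $v$ and its bonds is

$$
ub^2\,[N_{11}+(2-b)N_{12}].
$$

Let $u_v$ and $b_e$ be the parameters of the individual site and bonds. Then

$$
u\,\partial_{u_v}\tau=ub^2[N_{11}+(2-b)N_{12}],\qquad
\tfrac12\sum_{e\ni v}b\,\partial_{b_e}\tau=ub^2\big[N_{11}+(2-\tfrac32b)N_{12}\big].\tag{3}
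$$

In a configuration counted by $N_{12}$, say that $o$ is joined to two neighbours of $v$. Follow an open path from $o$ until it first meets one of them, and close the other. The new configuration is counted by $N_{11}$. It has exactly one closed neighbour of $v$, so the map is injective. Therefore $N_{11}\ge\frac{1-u}uN_{12}$, and

$$
\frac{(b/2)N_{12}}{N_{11}+(2-b)N_{12}}\le\frac{ub}2 .
$$

Summing (3) over $v$ gives

$$
b\,\partial_b\tau\ge(1-ub/2)\,u\,\partial_u\tau .
$$

Now increase $b$ to $1$ while keeping $1/(ub)+\frac12\ln b$ constant. Along this curve $\mathrm d\ln u=-(1-ub/2)\,\mathrm d\ln b$, so $u$ decreases and $\tau$ does not decrease. The curve ends at a point $(u_1,1)$ with $u_1<p_c$. Thus $\tau(u,b)\le\tau(u_1,1)$, also in infinite volume. By (F3) the mean cluster size at $(u,b)$ is finite. ∎

High temperatures are covered by a Dobrushin-type contraction.

**Lemma 3.** *For every $p$, the alloy is disordered if $t>3S^2$. It is also disordered if $d\le-1.99$ and $t\ge8/\pi^2$.*

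*Proof.* Let $g_i(H)$ be the mean of a single spin in the field $H$. This function is odd, and $g_i'$ is $\beta$ times the variance. Suppose that $g_i'\le\gamma<1/3$ everywhere.

Given the moduli and bonds in (F2), the local field $h+\sum_{j\sim i}s_j$ equals $a+\zeta$, where $a\ge0$ is fixed and $\zeta$ is symmetric. Hence

$$
E\,g_i(a+\zeta)=\tfrac12E[g_i(\zeta+a)-g_i(\zeta-a)]\le\gamma a .
$$

It follows that $\langle s_i\rangle_{\Lambda,h}\le\gamma\big(h+\sum_{j\sim i}\langle s_j\rangle_{\Lambda,h}\big)$. So every $\langle s_i\rangle_{\Lambda,h}$ is at most $\gamma h/(1-3\gamma)$, and (1) gives $m=0$. Taking $\gamma=\beta S^2$ proves the first claim.

For the second claim, (F1) allows us to set $d=-1.99$ and remove the cutoffs $S_i$ in $\langle s_i\rangle_{\Lambda,h}$. The measure remains normalizable because $d<-3/2$. Each single-spin law is now a Gaussian on $\mathbb Z$ or $\mathbb Z+\frac12$ with variance parameter $V=1/(2\beta|d|)$.

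By Poisson summation, its normalization as a function of the centre $w$ is proportional to

$$
\Theta(w)=1+2\sum_{n\ge1}e^{-\lambda n^2}\cos2\pi n(w-w_0),\qquad\lambda=2\pi^2V\ge4,
$$

with $w_0=0$ or $\frac12$. The variance is $V+V^2(\ln\Theta)''\le V+V^2\Theta''/\Theta$. Thus

$$
g_i'\le\frac1{2|d|}\left(1+\frac{4\lambda\sum_{n\ge1}n^2e^{-\lambda n^2}}{1-2\sum_{n\ge1}e^{-\lambda n^2}}\right).
$$

The bracket decreases for $\lambda\ge4$. At $\lambda=4$ both sums are below $0.0184$, so $g_i'<1.31/3.98<1/3$. ∎

### 2.2 Lower bounds

Let each site be open with probability $u$ and, independently, marked with probability $\delta$. A site *conducts* if it is open, or if it is marked and its three neighbours are open.

**Lemma 4.** *There is $c_0\in(0,1)$ such that the conducting sites percolate whenever $\delta\le1/2$ and $u+c_0\delta>p_c$.*

*Proof.* On a large torus, let $\tau(u,\delta)$ be the probability of a conducting path between two sites $o,o'$. We claim that

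$$
\partial_u\tau\le C(\partial_\delta\tau+\tau)\tag{4}
$$

for $u\in[\frac12,\frac{1+p_c}2]$ and $\delta\le\frac12$, with an absolute constant $C$.

We use Russo's formula. Each site within distance $3$ of $o$ or $o'$ contributes at most $\tau/u$ to the left side. Suppose that the state of another site $v$ is pivotal. We shall produce a pivotal mark in $B_3(v)$ by changing only $B_3(v)$ and adding no marks.

Open $v$ and erase the marks in $B_3(v)$ one at a time. If the connection is lost, a pivotal mark has been found. Otherwise $v$ is still pivotal, and changing the state of a site in $B_2(v)$ now affects the conduction of that site alone.

Choose a shortest conducting path $\gamma$ from $o$ to $o'$, and close all sites of $B_2(v)\setminus\gamma$. The site $v$ remains pivotal. Let $a,a'$ be its neighbours on $\gamma$. Its third neighbour $w$ is not on $\gamma$, since $\gamma$ is shortest. The other neighbours $w_1,w_2$ of $w$ differ from $a,a'$, and each is closed or lies on $\gamma$. There are two cases.

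- If $w_1,w_2$ do not lie on $\gamma$ on opposite sides of $v$, open $w$ and close $v$. This leaves $o,o'$ disconnected. All neighbours of $v$ are open, so the mark at $v$ is pivotal.
- If they lie on opposite sides, close $a$ and $a'$ and leave $v$ open. Then $v$ is isolated, so $o,o'$ are disconnected. All neighbours of $w$ are open, and marking $w$ gives a shortcut of $\gamma$ that avoids $a,a'$. The mark at $w$ is pivotal.

The modification has bounded multiplicity and lowers probabilities by at most a bounded factor. This proves (4).

Put $c_0=1/C$. We may assume $u\le p_c$, and take $C$ large enough that the segment from $(u+c_0\delta,0)$ to $(u,\delta)$ lies in the range of (4). Integrating along it gives

$$
\tau(u,\delta)\ge e^{-\delta}\,\tau(u+c_0\delta,0).
$$

Let the torus grow. By (F3), the right side stays bounded below however distant $o'$ is. The conducting sites therefore percolate. ∎

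**Lemma 5.** *Let $d\le-3/2$, $x\le1/2$ and $c_1=c_0/30$. The alloy is ordered if*

$$
p+c_1(1-p)y>p_c+3x .\tag{5}
$$

*Proof.* By (F1), we may reduce the spin values to $1/2$ and $1$. We may also delete all bonds at integer sites, except at those whose three neighbours are half-integer. Call the latter sites *retained*. Adding to $\Lambda$ the retained sites adjacent to it only lowers the magnetization, so we do this as well.

Write $s_j=\sigma_j/2$ on half-integer sites. A bond between two such sites has weight proportional to $x+(1-x)\mathbf 1_{\sigma_i=\sigma_j}$. Summing over a retained spin with neighbour set $N$ gives the factor

$$
1+y\sum_{\epsilon=\pm1}\prod_{j\in N}\big[x^2+(1-x^2)\mathbf 1_{\sigma_j=\epsilon}\big].
$$

This is a nonnegative combination of indicators that $\sigma$ is constant on a subset of $N$. The coefficients sum to $1+y(1+x^6)\le3$, and the coefficient of the full set $N$ is $y(1-x^2)^3$.

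Expanding all factors gives a random-cluster measure with weight $2$ for each cluster not attached to the boundary. A bond changes the number of clusters by at most one, and a retained site by at most two. Conditionally on everything else, therefore:

- a bond is open with probability at least $b=(1-x)/(1+x)$;
- a retained site joins all three neighbours with probability at least $y(1-x^2)^3/12\ge y/30$.

The measure thus dominates the model in which bonds are open with probability $b$ and integer sites are activated with probability $y/30$, all independently.

Split each bond into two halves, each open with probability $\sqrt b$. Call a site open if it is half-integer and its three half-bonds are open. After the disorder average, sites are independently open with probability $u=pb^{3/2}\ge p-3x$. A site that is not open is an activated integer site with conditional probability at least $\delta=(1-p)y/30$.

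We obtain the model of Lemma 4, and conducting paths between open sites are random-cluster connections. Under (5), the origin is open and lies on an infinite conducting path with positive probability. On a half-integer site, $\langle s_0\rangle^+_\Lambda$ is half the probability of connection to the boundary. Hence $m>0$. ∎

## 3 Results and Discussion

**Theorem.** *There is an absolute constant $\kappa\in(0,1)$ such that the following holds for all $S_A$ and $S_B$.*

1. *If $d>-3/2$, the alloy is ordered for every $p$ at all sufficiently low temperatures.*
2. *If $d\le-2$, then at every temperature the alloy is*
$$
\text{disordered for }\ p\le p_c+\tfrac1{500}e^{-1/(2t)},\qquad\text{ordered for }\ p>p_c+3e^{-1/(2t)} .
$$
3. *If $-2<d\le-3/2$, the alloy is*
$$
\text{disordered for }\ p\le p_c-4e^{(d+3/2)/t},\qquad\text{ordered for }\ p\ge p_c-\kappa e^{(d+3/2)/t}.
$$
*The first statement holds at every temperature, and the second for $t<(2+d)/\ln(3/\kappa)$.*

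Let $p^*(d)$ be the infimum of the concentrations $p$ that order at some temperature. The theorem gives

$$
p^*(d)=p_c\quad\text{if and only if}\quad d\le-2 .
$$

We prove the three parts in turn.

### 3.1 The region $d>-3/2$

This is a Peierls argument that is uniform in the disorder. By (F1), reduce the spin values to $1/2$ and $1$. Take $\Lambda$ with connected complement and put $\epsilon=d+3/2>0$. Up to a constant, the energy is the sum over bonds of

$$
\tfrac12(s_i-s_j)^2-\tfrac\epsilon3(s_i^2+s_j^2).
$$

Call a bond *bad* if $s_is_j\le0$. A bad bond costs at least $e_0=\min(1/2,\epsilon/3)$ more than the same bond with $s_is_j>0$.

Let $\Gamma$ be a connected component of the duals of the bad bonds. Assign the sign $+$ to zero spins. The bonds of $\Gamma$ with opposite signs form an even subgraph of the dual lattice, so they bound a set $W\subset\Lambda$. Replace by $+1$ the zero spins touching $\Gamma$, and then flip $W$.

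No bond of $\Gamma$ is bad afterwards. The other bonds keep their energies, because the three bonds at a zero spin belong to one component. For given $\Gamma$, this map is at most $9^{|\Gamma|}$ to one. So $\Gamma$ is a component with probability at most $(9e^{-\beta e_0})^{|\Gamma|}$.

If $s_0\le0$, some component surrounds the origin. The number of possible such components of size $n$ grows at most exponentially in $n$. Hence $P(s_0\le0)\le1/4$ at low temperature, and $m\ge1/4$. This proves part 1.

### 3.2 The region $d\le-2$

Order for $p>p_c+3x$ follows from Lemma 5, since this inequality forces $x<1/2$. The absence of order follows from the next statement, because $y\le x$ when $d\le-2$.

**Proposition.** *Let $d\le-1.99$. If $x\ge0.35$, the alloy is disordered for every $p$. If $x\le0.35$ and $y\le1.001x$, it is disordered for $p\le p_c+x/500$.*

*Proof.* Let $x\ge0.35$. For $t\ge8/\pi^2$, apply Lemma 3. Otherwise $y\le e^{-0.49\pi^2/8}<0.547$. Lemma 1 then applies with $r=0.35$, since $0.547\times1.35^2<1$. The resulting bond density $0.65$ is below the bond threshold, so $m=0$.

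Now let $x\le0.35$ and $y\le1.001x$. Set

$$
f=1.001\,x(1+x)^2,\qquad u=p+(1-p)f,\qquad b=1-x .
$$

Then $x\le f<0.64$. By Lemma 1 with $r=x$ and the monotonicity of $\theta$, it suffices to show that $\theta(u,b)=0$. Since $u$ increases with $p$, we may assume $p\ge0.65$. Define

$$
F(p)=\frac1{ub}+\frac12\ln b-\frac1p .
$$

Because $u\ge p$ and $1-f\le b$,

$$
F'(p)=\frac1{p^2}-\frac{1-f}{bu^2}\ge0 .
$$

At $p=0.65$, the bound $(1+x)^2(1-x)\le32/27$ gives $ub\le0.65(1-0.36x)$. Hence

$$
\frac1{ub}-\frac1{0.65}\ge0.553x+0.199x^2 .
$$

The ratio $\big(-\frac12\ln(1-x)-\frac x2\big)/x^2$ is increasing, and at $x=0.35$ it is below $0.33$. So $\frac12\ln b\ge-x/2-x^2/3$. For all $p\ge0.65$ we obtain

$$
F(p)\ge0.053x-0.135x^2\ge x/200 .
$$

If $p\le p_c+x/500$, then

$$
\frac1{p_c}-\frac1p\le\frac{x}{500\times0.65^2}<\frac x{200}.
$$

The hypothesis of Lemma 2 is therefore satisfied. ∎

This proves part 2. In particular, let $t_c$ be the supremum of the ordered temperatures. As $p\downarrow p_c$,

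$$
\frac1{t_c}=2\ln\frac1{p-p_c}+O(1),
$$

uniformly in $S_A$, $S_B$ and $d\le-2$.

### 3.3 The reentrant region $-2<d\le-3/2$

If $p\le p_c-4y$, then $y<1/4$, and Lemma 1 applies with $r=x$. Its site density is less than $p+4y\le p_c$, so $m=0$.

For the other direction, put $\kappa=c_1(1-p_c)/2$. The temperature condition in part 3 is equivalent to $\kappa y>3x$, which also gives $x<1/2$. The left side of (5) increases with $p$. At $p=p_c-\kappa y$ it is at least $p_c+\kappa y>p_c+3x$. Lemma 5 now gives order, and the theorem is proved. ∎

Fix $d\in(-2,-3/2)$ and take $p$ slightly below $p_c$. By part 3, the alloy is disordered at low temperature and ordered on an interval of higher temperatures. By Lemma 3, it is disordered again at high temperature. As $p\uparrow p_c$, the infimum $t_-$ of the ordered temperatures satisfies

$$
\frac{|d|-3/2}{t_-}=\ln\frac1{p_c-p}+O(1).
$$

The reentrant region closes with an essential singularity. There are absolute constants $C_1,C_2>0$ such that

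$$
6e^{-C_1/(2+d)}\le p_c-p^*(d)\le4e^{-C_2/(2+d)},\qquad-2<d\le-1.99 .
$$

For the lower bound, take $t=(2+d)/\ln(6/\kappa)$ in part 3, so that $\kappa y=6x$. For the upper bound, the Proposition shows that order at $p\le p_c$ requires $y>1.001x$, that is, $1/t>\ln(1.001)/(2+d)$. By part 3 it also requires $p_c-p<4y\le4e^{-0.49/t}$.

The threshold $d=-2$ has a simple interpretation. Breaking a bond between two spins $1/2$ costs $1/2$. Activating an integer spin between three aligned spins $1/2$ costs $|d|-3/2$. At low temperature, the cheaper excitation decides whether heating cuts the percolating network or extends it.

### 3.4 The four spin models

The theorem covers the four classes considered in [5].

- **Half integer–half integer** ($p=1$). The alloy orders at low temperature for every $d$.
- **Integer–integer** ($p=0$). The alloy orders at low temperature for $d>-3/2$. It is disordered at low temperature for $d<-3/2$, and at every temperature for $d\le-2$.
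- **Integer–half integer** ($p=1-c$). For $d\le-2$, order occurs at some temperature exactly when $c<1-p_c\approx0.303$. The EFT value is $0.74$.
- **Half integer–integer** ($p=c$). For $d\le-2$, order occurs at some temperature exactly when $c>p_c\approx0.697$. The EFT value is $0.26$.

The spin independence observed in [5] is thus exact, but the predicted concentration is not. At $d\le-2$ the EFT gives order for $0.26<p\le0.65$, where the model is disordered at all temperatures.

## 4 Conclusion

For arbitrary spin values, the critical concentration of the honeycomb alloy equals the site percolation threshold precisely when $D\le-2J$. For $-2J<D<-3J/2$, percolation still gives the zero-temperature limit of the phase boundary, but thermally excited integer spins create a reentrant ferromagnetic phase below it. For $D>-3J/2$, every concentration orders.

The proofs use only the parity of the spin values and an upper bound on them, so they also cover alloys with any finite number of components. We have not determined the order of the transitions, the optimal prefactors, or the exact critical concentration at $D=-3J/2$, where the theorem places it strictly below $p_c$.
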